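# Bridge spheres of every possible topological index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which topological indices occur for bridge spheres. A topologically minimal $b$-bridge sphere has index at most $b-1$, and each value $1,\dots,b-1$ is attained by infinitely many knots of bridge number $b$. For $n\ge2$ and $b\ge 2n$, index $n$ is attained by infinitely many hyperbolic knots of bridge number $b$. We also prove J. H. Lee's conjecture that the $b$-bridge sphere of the unknot has index $b-1$.

## 1. Introduction

Let $S$ be a $b$-bridge sphere for a link $L\subset S^3$, with $b\ge2$. The *disk complex* $\Gamma=\Gamma(S)$ has a vertex for each isotopy class of compressing disks for $S-L$ in $S^3-L$, and a simplex for each set of classes with disjoint representatives. Following Bachman [Ba], $S$ is *topologically minimal of index $n$* if $\Gamma$ is $(n-2)$-connected but not $(n-1)$-connected. Index 1 means strongly irreducible, and index 2 means critical.

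**Previous results.**

- Rodman [Ro] constructed infinitely many nontrivial links with critical 4-bridge spheres.
- Pongtanapaisan and Rodman [PR] constructed infinitely many links with critical $b$-bridge spheres for each $b\ge3$. Their examples include nontrivial knots.
- Lee [L1] proved that the $b$-bridge sphere of the unknot is topologically minimal of index *at most* $b-1$, and conjectured equality. In [L2] he gave upper bounds for the index of a perturbed bridge surface.
- Arbitrarily high index is known for *Heegaard* surfaces, by Bachman–Johnson [BJ], Campisi–Rathbun [CR] and Campisi–Torres [CT]. See also Iguchi [Ig].

To my knowledge, no bridge sphere had been shown to have index greater than 2. We prove the following.

**Theorem A.** *The disk complex of any $b$-bridge sphere of any link is homotopy equivalent to a CW complex of dimension at most $b-2$. Hence a topologically minimal $b$-bridge sphere has index at most $b-1$.*

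**Theorem B.** *For $1\le n\le b-1$, infinitely many knots of bridge number $b$ have a $b$-bridge sphere of index exactly $n$. Specifically, a connected sum of minimal bridge spheres of $n$ nontrivial torus knots has index $n$.*

**Theorem C.** *For $n\ge2$ and $b\ge2n$, infinitely many hyperbolic knots of bridge number $b$ have a $b$-bridge sphere of index exactly $n$.*

**Theorem D.** *The $b$-bridge sphere of the unknot has index exactly $b-1$. Its disk complex is homotopy equivalent to a nontrivial wedge of $(b-2)$-spheres.*

Theorems A and B determine all pairs $(b,n)$ that occur. The existence theorems of [Ro] and [PR] are the cases $(4,2)$ and $(b,2)$. I do not claim that the range $b\ge2n$ in Theorem C is optimal.

**Methods.** The families of surfaces in §3 adapt an idea from [Ba], which we combine with a selection argument in the style of Michael [Mi]. Retracting $\Gamma$ onto a sphere (§4) is the method of [BJ, L1]. Section 5 adapts the distance arguments of Hartshorn [Ha], Bachman–Schleimer [BS] and Hempel [He]; compare also [CR].

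**Conventions.** The balls above and below $S$ are $V$ and $W$, and $E$ is the exterior of the link. Points of $S\cap L$ are *punctures*. A curve in $S-L$ is *trivial* if it bounds an unpunctured disk in $S$. A *$V$-curve* is an isotopy class of nontrivial simple closed curves bounding a disk in $V-L$, and *$W$-curves* are defined likewise. Such a curve has a positive even number of punctures on each side.

By irreducibility of $V-L$ and $W-L$, $\Gamma$ is the flag complex on the $V$-curves and the $W$-curves, with adjacency given by disjointness. A curve of both kinds gives two adjacent vertices.

Surfaces are orientable. *Incompressible* means $\pi_1$-injective with no sphere components, so disks are allowed. We use the following results.

**(F1)** (Waldhausen [Wa, §3].) Let $F\ne S^2$ be a compact surface. A connected incompressible surface in $F\times I$ with boundary in $F\times\{0\}$ is parallel into $F\times\{0\}$. Consequently, an incompressible surface in an irreducible manifold can be isotoped into a collar of the boundary if and only if its components are boundary-parallel.

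**(F2)** (Cho [Ch, Theorem 4.2], after McCullough.) Let $\mathcal L$ be a nonempty full subcomplex of the disk complex of a handlebody of genus at least 2. Suppose that whenever two disks of $\mathcal L$ intersect in minimal position, surgery on one along an outermost subdisk of the other yields at least one disk of $\mathcal L$. Then $\mathcal L$ is contractible.

**(F3)** (Schubert [Sc].) The torus knot $T(p,q)$ with $2\le p<q$ has bridge number $p$. Bridge number minus one is additive under connected sum.

**(F4)** (Tsau [Ts].) In the exterior of a nontrivial torus knot, every connected incompressible surface with nonempty meridional boundary is a boundary-parallel annulus.

**(F5)** (Thompson [Th].) If a thin position of a knot is not a bridge position, the exterior contains an incompressible meridional planar surface that is not boundary-parallel.

## 2. Proof of Theorem A

**Lemma 2.1.** *Let $F$ be $S$, or one of the pieces obtained by cutting $S$ along disjoint nontrivial curves. The full subcomplex of $\Gamma$ on the $V$-curves lying in $F$ is empty or contractible. This remains true if one prescribed $V$-curve is omitted.*

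*Proof.* Apply (F2) in the handlebody $V\cap E$. Two curves in $F$ can be put in minimal position within $F$. Surgery along an outermost subdisk gives two disks with boundary in $F$, and these boundaries are nontrivial by minimality. With the original curve they bound a pair of pants, each of whose three complementary disks contains punctures. So the two new curves are not isotopic, and at most one is the omitted curve. ∎

Write $h(Y)\le k$ if $Y$ is contractible or is homotopy equivalent to a CW complex of dimension at most $k-1$. The empty set has dimension $-1$. Bounds on $h$ add under joins. The bound $h\le k$ is preserved by attaching contractible complexes along subcomplexes with $h\le k-1$.

Fix a puncture $\infty$. For a vertex $v$, let $\Delta_v\subset S$ be the side of $v$ not containing $\infty$, and let $2s(v)$ be its number of punctures. Let $\Gamma_v$ be the full subcomplex on the vertices other than $v$ whose curves lie in $\Delta_v$. We prove
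$$h(\Gamma_v)\le s(v)-1,\qquad h(\Gamma)\le b-1$$
by induction on $s(v)$, treating $\Gamma$ last.

If the curve of $v$ bounds disks on both sides, then $\Gamma_v$ is a cone and the bound holds. By symmetry, two cases remain:

- $G=\Gamma_v$ and $k=s(v)-1$, where $v$ is a $V$-curve but not a $W$-curve;
- $G=\Gamma$ and $k=b-1$.

Let $\tau=\{c_1,\dots,c_m\}$ be a nonempty set of $W$-vertices of $G$ whose disks $\Delta_{c_i}$ are disjoint. Then
$$\sum_i s(c_i)\le k. \tag{1}$$
For $G=\Gamma$ this holds because the disks miss $\infty$. For $G=\Gamma_v$, failure would mean that $\Delta_v-\bigcup\Delta_{c_i}$ has no punctures. Capping this surface off with disjoint disks in $W-L$ would show that $v$ is a $W$-curve.

For a simplex $\sigma$ of $G$, let $o(\sigma)$ be the set of its $W$-vertices $c$ for which $\Delta_c$ is maximal among its $W$-vertices. Give $\sigma$ the weight $\sum_{c\in o(\sigma)}s(c)^2$. A face containing $o(\sigma)$ has the same set $o$, and every other face has strictly smaller weight. So weight gives a finite filtration of $G$ by subcomplexes.

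The weight-zero part is empty or contractible by Lemma 2.1. Each later stage attaches complexes $\tau*\Lambda_\tau$ along $\partial\tau*\Lambda_\tau$, where $\tau$ is as above and
$$\Lambda_\tau=\Gamma_{c_1}*\dots*\Gamma_{c_m}*D_\tau .$$
Here $D_\tau$ is spanned by the $V$-vertices of $G$ that lie outside all the $\Delta_{c_i}$ and are not parallel to any $c_i$.

If some $c_i$ is also a $V$-curve, then $\Lambda_\tau$ is a cone. Otherwise $D_\tau$ is empty or contractible by Lemma 2.1. In either case, induction and (1) give
$$h(\partial\tau*\Lambda_\tau)\le (m-1)+\sum_i\big(s(c_i)-1\big)\le k-1.$$
Since $\tau*\Lambda_\tau$ is contractible, $h(G)\le k$. This completes the induction.

Finally, a $(b-2)$-connected complex of dimension at most $b-2$ is contractible. So the index, when defined, is at most $b-1$. ∎

## 3. Lower bounds on the index

From now on the link is a knot $K$, and $M=S^3-K$. A *position* of $S$ is an embedding $e=\varphi|_S$, where $\varphi$ is the end of an isotopy of $S^3$ that starts at the identity and is compactly supported in $M$.

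For an open set $U\subset M$, let $\Gamma(e,U)$ be the full subcomplex of $\Gamma$ on the vertices having a representative curve $c$ with $e(c)\subset U$. Let $\mathbb D^d$ be the unit ball in $\mathbb R^d$, with $d\geq1$.

**Lemma 3.1.** *Let $f:\partial\mathbb D^d\to\Gamma$ be continuous, and let $O\subset M$ be open and nonempty. There are a smooth family of positions $e_x$, $x\in\mathbb R^d$, and a map $f'\simeq f$ such that $f'(x)\in\Gamma(e_x,O)$ for all $x\in\partial\mathbb D^d$. This property persists under small perturbations of the family.*

*Proof.* The image of $f$ lies in a finite subcomplex. Represent its vertices by curves $c_1,\dots,c_m$, with adjacent vertices represented disjointly. Choose compressing disks $D_j$ bounded by $c_j$, and distinct points $p_j\in c_j$.

Choose a diffeomorphism $\psi$, compactly isotopic to the identity in $M$, that takes all the $p_j$ into $O$. Choose small balls $O_j$ about $p_j$ such that $\psi(O_j)\subset O$, and such that $\overline{O_j}$ misses $D_k$ whenever $c_j$ and $c_k$ are adjacent.

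Shrinking $D_j$ towards $p_j$ gives an ambient isotopy $\theta^j_t$ with $\theta^j_0=\mathrm{id}$ and $\theta^j_1(c_j)\subset O_j$. Take its support so close to $D_j$ that it misses $c_k\cup O_k$ for every adjacent $c_k$.

Let $\lambda_j(x)$ be the barycentric coordinates of $f(x)$. Choose smooth functions $t_j:\mathbb R^d\to[0,1]$ such that, on $\partial\mathbb D^d$, $t_j=0$ where $\lambda_j=0$ and $t_j=1$ where $\lambda_j\ge1/(2m)$. Put
$$e_x=\psi\circ\theta^1_{t_1(x)}\circ\dots\circ\theta^m_{t_m(x)}\big|_S .$$
Suppose $x\in\partial\mathbb D^d$ and $\lambda_j(x)\ge 1/(2m)$. Every factor $\theta^k_{t_k(x)}$ with $k\ne j$ fixes $c_j\cup O_j$, so $e_x(c_j)\subset O$. By compactness this survives small perturbations.

Let $f'(x)$ have barycentric coordinates proportional to $\max\{\lambda_j(x)-1/(2m),0\}$. Then $f'$ has the required properties. ∎

**Lemma 3.2.** *Let $f,f',O,e_x$ satisfy the conclusion of Lemma 3.1, and let $U\subset M$ be an open set disjoint from $O$. If $G(x)=\Gamma(e_x,U)$ is $(d-1)$-connected for every $x\in\mathbb D^d$, then $f$ is null-homotopic.*

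*Proof.* It suffices to find a continuous $g:\mathbb D^d\to\Gamma$ with $g(x)\in G(x)$ for all $x$. Indeed, since $U\cap O=\emptyset$, the points $f'(x)$ and $g(x)$ then lie in a common simplex for each $x\in\partial\mathbb D^d$. So $f'\simeq g|_{\partial\mathbb D^d}$.

Note that a finite subcomplex of $G(x)$ lies in $G(z)$ for all $z$ near $x$. We prove the following for $j=-1,0,\dots,d$.

> There are a finite subcomplex $A_j\subset\Gamma$ and a number $\varepsilon_j>0$ such that every triangulation of $\mathbb D^d$ of mesh less than $\varepsilon_j$ admits a map $g$ from its $j$-skeleton to $A_j$ with $g(y)\in G(z)$ whenever $|y-z|<\varepsilon_j$.

The case $j=-1$ is vacuous, and the case $j=d$ gives the required map. Assume the statement for some $j<d$.

Since $G(x)$ is $j$-connected, the $j$-skeleton of the finite complex $A_j\cap G(x)$ contracts in $G(x)$. So there is a finite nonempty subcomplex $A(x)\subset G(x)$, containing $A_j\cap G(x)$, in which every map $S^j\to A_j\cap G(x)$ extends over a ball.

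Choose $0<r_x<\varepsilon_j/3$ such that $A(x)\subset G(z)$ when $|z-x|<3r_x$. Cover $\mathbb D^d$ by finitely many open balls with centres $x_k$ and radii $r_{x_k}$. Put $A_{j+1}=A_j\cup\bigcup_k A(x_k)$ and $\varepsilon_{j+1}=\min_k r_{x_k}$.

Given a triangulation of mesh less than $\varepsilon_{j+1}$, define $g$ on the $j$-skeleton by the inductive hypothesis. Each $(j+1)$-simplex $\sigma$ lies within $2r_{x_k}$ of some $x_k$, so $g(\partial\sigma)\subset A_j\cap G(x_k)$. Extend $g$ over $\sigma$ in $A(x_k)$. Points within $\varepsilon_{j+1}$ of $\sigma$ are within $3r_{x_k}$ of $x_k$, so the statement holds for $j+1$. ∎

Call an open set $U\subset M$ an *obstacle* if $\Gamma(e,U)\ne\emptyset$ for every position $e$.

**Proposition 3.3.** *If $M$ contains $n$ disjoint obstacles whose union is not dense, then $\Gamma$ is $(n-2)$-connected.*

*Proof.* Let $U$ be the union of the obstacles $U_1,\dots,U_n$, and let $O$ be a nonempty open set disjoint from $U$. Let $e$ be any position.

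If a vertex lies in two of the complexes $\Gamma(e,U_i)$, it is a cone point of $\Gamma(e,U)$. Otherwise $\Gamma(e,U)$ is the join of these $n$ nonempty complexes. In both cases it is $(n-2)$-connected. Apply Lemmas 3.1 and 3.2 for $d\le n-1$. ∎

**Lemma 3.4.** *Let $B\subset S^3$ be a compact connected submanifold bounded by spheres transverse to $K$. Put $X=B\cap E$ and $P=\partial B\cap E$. Suppose that:*

1. *$P$ is incompressible in $E$, and $\pi_1X$ is not free;*
2. *every connected incompressible planar surface $Q\subset X$ with $\chi(Q)\ge2-2b$, whose boundary consists of meridians and of homotopically nontrivial curves in $P$, is boundary-parallel.*

*Then $\operatorname{int}B-K$ is an obstacle.*

*Proof.* Suppose not, and replace $B$ by a slightly smaller parallel copy. Then some position $S'$ of $S$, transverse to $P$, has no $V$- or $W$-curve in $S'\cap X$. We take the tube about $K$ thin enough to meet $S'$ in meridian disks. Among such $S'$, minimize $|S'\cap P|$.

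Suppose a curve of $S'\cap P$ bounds a disk in $P$, and take an innermost such disk. Its boundary is not a $V$- or $W$-curve, so it also bounds a disk in $S'-K$. The two disks bound a ball in $E$. Isotopy across this ball reduces $|S'\cap P|$ and creates no new nontrivial curve classes in $S'\cap X$, a contradiction.

So every curve of $S'\cap P$ is nontrivial in $\pi_1E$, and no piece of $S'\cap E$ cut along $P$ is a disk. Hence each piece has $\chi\ge2-2b$ and is $\pi_1$-injective in $S'\cap E$.

A compressing disk for $S'\cap X$ in $X$ would be bounded by a $V$- or $W$-curve. So $S'\cap X$ is incompressible. By hypothesis 2 and (F1), $S'$ misses an isotopic copy of $X$ in $\operatorname{int}X$. The injection $\pi_1X\to\pi_1E$ therefore factors through the free group $\pi_1(V-K)$ or $\pi_1(W-K)$. This contradicts hypothesis 1. ∎

## 4. Retractions, and the proof of Theorem B

Let $\mathcal P$ be a union of disjoint spheres transverse to $K$, each meeting $S$ in one circle. Assume that $\mathcal P\cap V\cap E$ and $\mathcal P\cap W\cap E$ have no disk components and are incompressible in $V\cap E$ and $W\cap E$ respectively. The spheres cut $S^3$ into *regions*.

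For a region $B$, put $R=B\cap S\cap E$. An arc or curve in $R$ is *essential* if it is neither trivial nor boundary-parallel. An *upper wave* of $B$ is an essential arc or curve $\alpha\subset R$ for which there is a properly embedded disk $D\subset B\cap V\cap E$ with $\partial D\cap R=\alpha$ and $\partial D-\alpha\subset\mathcal P$. *Lower waves* are defined using $W$.

**Lemma 4.1.** *Suppose exactly $n$ regions $B_1,\dots,B_n$ have waves. Suppose each $B_i$ has a closed upper wave $a_i^+$ and a closed lower wave $a_i^-$, but no upper wave disjoint from a lower wave. Then $\Gamma$ retracts onto an $(n-1)$-sphere, and so is not $(n-1)$-connected.*

*Proof.* The vertices $a_i^\pm$ span the join of $n$ copies of $S^0$.

Put a $V$-curve $c$ in minimal position with $\mathcal P\cap S$. The isotopy classes of its pieces in the regions depend only on $c$. By incompressibility, $c$ bounds a disk in $V\cap E$ meeting $\mathcal P$ only in arcs. If there are no arcs, $c$ itself is an upper wave. Otherwise an outermost arc shows that some piece of $c$ is an upper wave.

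Send $c$ to $a_i^+$, where $i$ is least such that a piece of $c$ is an upper wave of $B_i$. Send $W$-curves to the vertices $a_i^-$ in the same way.

Adjacent vertices have disjoint representatives that are both in minimal position with $\mathcal P\cap S$. So they cannot be sent to $a_i^+$ and $a_i^-$ for the same $i$. The map is therefore simplicial, and it fixes each $a_i^\pm$. ∎

*Proof of Theorem B.* Let $S_i$ be a minimal bridge sphere, with $b_i$ bridges, for a nontrivial torus knot $K_i$, where $1\le i\le n$. Form a connected sum $(K,S)$ using small balls centred at punctures. By (F3), $S$ is a minimal bridge sphere, with $\sum b_i-(n-1)$ bridges. Let $\mathcal P$ be the union of the summing spheres. Each region $B_i$ meets $E$ in a copy of the exterior of $K_i$.

By (F4) and Lemma 3.4, slightly smaller copies of the $B_i$ give $n$ disjoint obstacles. By Proposition 3.3, $\Gamma$ is $(n-2)$-connected. (For $n=1$ this only says that $\Gamma$ is nonempty.)

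We now verify the hypotheses of Lemma 4.1. Compressing disks for $S_i$ provide closed waves. Suppose $B_i$ has disjoint upper and lower waves $\alpha^+$ and $\alpha^-$.

An arc that is a wave has both ends on one circle of $\mathcal P\cap S$. So each of $\alpha^\pm$ separates the planar surface $R_i=B_i\cap S\cap E$. Let $R^\pm$ be the side of $\alpha^\pm$ not containing $\alpha^\mp$. These two subsurfaces are disjoint, and each contains a whole component of $\partial R_i$.

The disk for $\alpha^+$ splits the trivial tangle $B_i\cap V$ into two trivial tangles, and the one adjacent to $R^+$ has at least one strand. Its boundary sphere is $R^+$ capped off by disks with at most one puncture each. The boundary arc of one of its bridge disks can be isotoped to meet these capping disks only in radii at its ends.

Thus $(K_i,S_i)$ has an upper bridge disk meeting $R_i$ in a single arc in $R^+$. Likewise it has a lower bridge disk meeting $R_i$ in a single arc in $R^-$. These two bridge disks meet only at punctures.

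- If they share two punctures, $K_i$ is trivial.
- If they share one, a maximum cancels a minimum, so $S_i$ is not minimal.
- If they are disjoint, a maximum can be slid below a minimum. This gives width less than $2b_i^2$, the least width of a bridge position. So thin position is not bridge position, contrary to (F4) and (F5).

All three cases are impossible, so Lemma 4.1 applies and $S$ has index $n$.

To realize a pair $(b,n)$, take $n-1$ trefoils and $T(p,q)$, where $p=b-n+1$ and $q>p$ is coprime to $p$. Different values of $q$ give different knots. ∎

## 5. Blocks

Fix $r\ge1$ and a disk $\Delta$ with $2r+2$ marked points. A *half-block* is the tangle in $\Delta\times[0,1]$ consisting of two vertical strands and $r$ small unknotted arcs with both ends on $\Delta\times\{0\}$. A *block* is obtained by gluing a half-block to its mirror image along $\Delta\times\{0\}$ by a braid $\beta$ on $2r+2$ strands.

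Write the exterior of the block as $X_\beta=X^+\cup_RX^-$. The surface $R$ is planar with $2r+3\ge5$ boundary components. Each of these is homologically nontrivial in $X^+$ and in $X^-$. The manifold $X_\beta$ is $R\times[-1,1]$ with $r$ two-handles attached on each side.

Let $\mathcal{AC}$ be the graph whose vertices are isotopy classes of essential arcs and curves in $R$, with edges given by disjointness. Let $\mathcal A^\pm$ be the set of vertices $\alpha$ such that $\alpha=\partial D\cap R$ for some properly embedded disk $D\subset X^\pm$. Put
$$d(\beta)=d_{\mathcal{AC}}(\mathcal A^+,\mathcal A^-).$$
Call a connected properly embedded surface *essential* if it is incompressible and not boundary-parallel.

**Lemma 5.1.** *If the block has no closed strands and $Q\subset X_\beta$ is essential, then $d(\beta)\le2-\chi(Q)$.*

*Proof.* The manifold $X=X_\beta$ lies in $S^3$ and has connected boundary, so it is irreducible. We may assume that $d(\beta)\ge2$, and that $Q$ minimizes $(-\chi(Q),|\partial Q\cap\partial R|)$ lexicographically among essential surfaces. Steps 1 and 2 apply to every such minimizer transverse to $R$.

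*Step 1: every arc of $Q\cap R$ is essential in $R$.* Otherwise an outermost arc cuts off a disk $\delta\subset R$. Remove the circles of $Q\cap\delta$ by isotopy, and boundary-compress $Q$ along $\delta$.

Each resulting component is incompressible, has Euler characteristic at least $\chi(Q)$, and meets $\partial R$ fewer times. So each is boundary-parallel. Since $Q$ is recovered by adding a band along an arc in $\partial X$, it can be isotoped into a collar. This contradicts (F1).

*Step 2: $Q\cap R$ contains a vertex of $\mathcal{AC}$.* Otherwise, after trivial circles are removed, $Q\cap R$ consists of boundary-parallel circles. Then $Q$ misses a shrunken copy $H\subset\operatorname{int}X$ of the handlebody $R\times[-1,1]$.

The compression body $X-\operatorname{int}H$ is a collar of $\partial X$ with one-handles attached. By incompressibility, $Q$ can be isotoped off their cocores and hence into the collar. This again contradicts (F1).

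*Step 3: neutral levels.* Without changing $|\partial Q\cap\partial R|$, arrange that:

- $Q$ meets the two-handles in disks parallel to their cores;
- $\partial Q$ meets $\partial R\times[-1,1]$ in vertical arcs;
- height on $Q\cap(R\times[-1,1])$ is Morse, with interior critical points at distinct levels.

Choose regular levels $R_1,\dots,R_k$ in increasing order, with $R_1$ near the bottom, $R_k$ near the top, and at most one critical point between consecutive levels. Steps 1 and 2 apply at each level.

Let $C_j\neq\emptyset$ be the set of vertices of $\mathcal{AC}$ occurring in $Q\cap R_j$. Let $C_0\subset\mathcal A^-$ and $C_{k+1}\subset\mathcal A^+$ consist of the attaching curves of the lower and upper two-handles. For each $j$, the members of $C_j\cup C_{j+1}$ have pairwise disjoint representatives.

Let $q$ be least such that $C_q$ meets $\mathcal A^+$. Let $p<q$ be greatest such that $C_p$ meets $\mathcal A^-$. Since $d(\beta)\ge2$, we have $q\ge p+2$. Call the levels $R_j$ with $p<j<q$ *neutral*.

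At a neutral level, a circle of $Q\cap R_j$ is trivial in $Q$ exactly when it is trivial in $R_j$, and no arc of $Q\cap R_j$ cuts a disk off $Q$. One implication is incompressibility. For the rest, take a smallest disk of $Q$ cut off by an arc, or by a circle nontrivial in $R_j$. Its interior meets $R_j$ only in circles trivial in $R_j$, which surgery removes. This puts a member of $C_j$ in $\mathcal A^+\cup\mathcal A^-$, contrary to neutrality.

*Step 4: counting saddles.* A saddle between consecutive neutral levels lies in a component of the part of $Q$ between those levels. Call the saddle *essential* if this component has no trivial boundary circle.

Cut $Q$ along all arcs and nontrivial circles at neutral levels. For a piece $Z$, put
$$\iota(Z)=-\chi(Z)+\tfrac12\,\#\{\text{cut arcs in }\partial Z\}.$$
These numbers sum to $-\chi(Q)$, and they are nonnegative by Step 3. Each essential saddle gives its own piece with $\iota=1$. So the number $s$ of essential saddles is at most $-\chi(Q)$.

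*Step 5: if no essential saddle lies between neutral levels $R_i$ and $R_j$, then $C_i\cap C_j\ne\emptyset$.* Assume $i<j$. Centres and inessential saddles do not change the homotopy class of an arc. So if the levels contain arcs, the claim follows from Step 1.

Suppose there are no arcs. Consider a component of the part of $Q$ between two consecutive levels in this range. If it has a nontrivial boundary circle, then it has exactly two. It becomes an annulus when its trivial boundary circle, if any, is capped by the disk that circle bounds in $Q$.

Hence, after an isotopy removing the trivial circles of $Q\cap(R_i\cup R_j)$, the part of $Q$ between $R_i$ and $R_j$ consists of incompressible annuli. By (F1), those with both ends on $R_i$ can be pushed down through $R_i$. Step 2 then shows that some annulus running from $R_i$ to $R_j$ has an essential boundary curve. This curve lies in $C_i\cap C_j$.

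*Conclusion.* The essential saddles divide the neutral levels into $s+1$ runs. For each run, choose a vertex common to its first and last levels. Consecutive chosen vertices are at distance at most 1. The first is within 1 of $\mathcal A^-$ and the last is within 1 of $\mathcal A^+$. So $d(\beta)\le s+2\le2-\chi(Q)$. ∎

**Lemma 5.2.** *If $H$ is a finite-index subgroup of the braid group and $\sigma$ is a braid, then $d$ is unbounded on $H\sigma$.*

*Proof.* Let $\mathcal D$ be the set of closed curves in $\mathcal A^+$. The closed curves in $\mathcal A^-$ are then $\beta\mathcal D$.

Every arc $\alpha\in\mathcal A^+$ is disjoint from a curve of $\mathcal D$. To see this, repeatedly surger a compressing disk for $R$ in $X^+$ along outermost subdisks of the disk for $\alpha$, each time keeping a disk with nontrivial boundary. The same holds for $\mathcal A^-$. The curve graph of $R$ includes quasi-isometrically into $\mathcal{AC}$ [MM, Lemma 2.2]. So it suffices to make $\mathcal D$ and $\beta\mathcal D$ far apart in the curve graph.

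We first find a nonempty open set $\Omega$ in the space $\mathcal{PML}(R)$ of projective measured laminations that misses $\mathcal D$.

Let $u_1,\dots,u_r\in\mathcal D$ surround the ends of the $r$ small arcs. Put $w_1=u_1$. Choose further disjoint curves $w_2,\dots,w_r\in\mathcal D$ so that $w_{j-1},u_j,w_j$ bound a pair of pants $Y_j\subset R$. The other complementary pieces are the $r$ pairs of pants inside the $u_j$ and one four-holed sphere outside $w_r$.

Let $\Omega$ consist of the laminations whose intersection numbers with all these curves are positive and satisfy the strict triangle inequalities on each $\partial Y_j$. This set is open. It contains a multicurve meeting each of the curves twice.

Suppose $c\in\mathcal D\cap\Omega$ is in minimal position with these curves. Intersect its disk with disjoint disks bounded by them. An outermost subdisk gives an essential arc of $c$ in one complementary piece, with both ends on the same curve. In a piece $Y_j$ this violates a triangle inequality. In any other piece, surgery along the subdisk shows that a component of $\partial R$ bounds a disk in $X^+$, which is false. So $\mathcal D\cap\Omega=\emptyset$.

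The rest is the argument of Kobayashi and Luo used in [He]. It relies on standard facts about pseudo-Anosov maps (see [FLP]): they act on $\mathcal{PML}$ with north–south dynamics, and their fixed points are filling and uniquely ergodic. Also, by minimality of the mapping class group action, their pairs of fixed points are dense in $\mathcal{PML}\times\mathcal{PML}$.

Choose a pseudo-Anosov $\psi$ with attracting point $\lambda\in\Omega$ and repelling point in $\sigma\Omega$. After passing to a power, it is represented by a braid in $H$.

Suppose that for infinitely many $k>0$ there is a path $x^k_0,\dots,x^k_N$ of fixed length from $\mathcal D$ to $\psi^k\sigma\mathcal D$. The closure of $\sigma\mathcal D$ misses the repelling point, so $x^k_N\to\lambda$. Any limit of curves disjoint from curves converging to $\lambda$ has zero intersection with $\lambda$, and so equals $\lambda$. By induction $x_0^k\to\lambda$, contradicting $\mathcal D\cap\Omega=\emptyset$. ∎

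## 6. Proof of Theorem C

### Construction

Since $b\ge2n$, we can choose $r_1,\dots,r_n\ge1$ with $\sum(r_i+1)=b$. View $S$ as a horizontal plane together with a point at infinity. Place $2b$ points on a line in $S$, in consecutive groups of sizes $2r_i+2$.

Within each group, pair the second point with the third, the fourth with the fifth, and so on. Pair the last point of group $i$ with the first point of group $i+1$, with indices modulo $n$. Join each pair by semicircles above and below $S$ in the vertical plane through the line. The result is a $b$-component unlink $L_0$.

Choose disjoint balls $B_1,\dots,B_n$, symmetric about $S$ and about the vertical plane, so that $B_i$ surrounds group $i$ and meets $L_0$ in a block with trivial braid. Let $B_0$ be the closure of their complement. The strands in $B_0$ join $B_i$ to $B_{i+1}$, once above $S$ and once below.

Fix an odd prime $p$. Braids act on Fox $p$-colourings of their endpoints, a generator acting by $(x,y)\mapsto(y,2y-x)$. The $p$-th power of a generator acts trivially on colourings and transposes two endpoints. So every permutation is realized by a braid that acts trivially on colourings.

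Transposing two endpoints on different components merges those components. Consecutive groups share a component, so we can choose braids $\sigma_i$, acting trivially on colourings, whose insertion in the blocks turns $L_0$ into a knot.

Let $H_i$ be the finite-index group of pure braids acting trivially on colourings. By Lemma 5.2, choose $\beta_i\in H_i\sigma_i$ with $d(\beta_i)>2b$. Let $K$ be the knot obtained by inserting the $\beta_i$. Then $S$ is a $b$-bridge sphere for $K$.

Like $L_0$, the knot $K$ has $p^b$ colourings. A colouring of a bridge presentation is determined by the colours at the maxima. So $K$ has bridge number exactly $b$. Moreover $p$ divides the nonzero integer $\det K$, so varying $p$ gives infinitely many different knots.

### The index

Put $X_i=B_i\cap E$ for $0\le i\le n$. Put $P_i=\partial B_i\cap E$ for $i\ge1$, and $\mathcal P=\partial B_0$. Lemma 5.1 gives:

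$(*)$ *For $i\ge1$, $X_i$ contains no essential surface with $\chi\ge2-2b$.*

In particular the genus-two surface $\partial X_i$ is incompressible in $X_i$. So $P_i$ is incompressible in $X_i$. Also $\pi_1X_i$ is not free, since $X_i$ is irreducible and is not a handlebody.

A compressing disk for $P_i$ in $X_0$ would split the ball $S^3-\operatorname{int}B_i$ into two parts, both meeting $K$. This is impossible, because $(K\cap B_0)\cup\bigcup_{j\ne0,i}B_j$ is connected and misses the disk. So $\bigcup P_i$ is incompressible in $E$.

By $(*)$ and Lemma 3.4, the sets $\operatorname{int}B_i-K$, for $1\le i\le n$, are obstacles. By Proposition 3.3, $\Gamma$ is $(n-2)$-connected.

The pairs of pants $P_i\cap V$ and $P_i\cap W$ are $\pi_1$-injective in $P_i$, so $\mathcal P$ satisfies the standing assumptions of §4. Each $B_i$ with $i\geq1$ has closed upper and lower waves, since $r_i\ge1$. Its waves lie in $\mathcal A^\pm$ and $d(\beta_i)\ge2$, so no upper wave is disjoint from a lower wave.

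The region $B_0$ has no waves. The disk of an upper wave would meet at most one sphere $\partial B_i$. In the ball $B_0\cap V$, it would separate two of the hemispheres $\partial B_j\cap V$ that it misses. But the upper strands join all the hemispheres that it misses into a connected set. The same argument applies below $S$.

By Lemma 4.1, $S$ has index exactly $n$.

### Hyperbolicity

*The knot $K$ is prime.* Otherwise, among spheres meeting $K$ twice and having a knotted arc on each side, choose $\Sigma$ to minimize $|\Sigma\cap\mathcal P|$.

Each intersection circle is either null-homotopic in $E$ or meridional. In the first case it is trivial in $\bigcup P_i$. In the second case it has linking number $\pm1$ with $K$, so it divides the four punctures of $\partial B_i$ into sets of sizes one and three. Thus, if there are intersection circles, one of them bounds an innermost disk $\delta\subset\mathcal P$ with at most one puncture.

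If $\delta$ is unpunctured, an isotopy reduces the intersection. If $\delta$ is punctured, it splits the knotted arc on one side of $\Sigma$ into two summands, at least one of which is knotted. The sphere around that summand contradicts minimality. Hence $\Sigma\cap\mathcal P=\emptyset$.

If $\Sigma\subset B_i$ with $i\ge1$, the annulus $\Sigma\cap E$ is boundary-parallel in $X_i$ by $(*)$. The parallel annulus in $\partial X_i$ cannot contain $P_i$, so it lies in $\partial E$. Then one side of $\Sigma$ contains an unknotted arc, a contradiction.

If $\Sigma\subset B_0$, note that any partition of $B_1,\dots,B_n$ into two nonempty sets is crossed by at least four strands. So one side of $\Sigma$ lies in $B_0$. There $K$ agrees with the unlink $L_0$, so that side contains an unknotted arc. This is again a contradiction.

*Every incompressible torus $T\subset E$ is boundary-parallel.* Isotope $T$ to minimize $|T\cap\mathcal P|$, so that all intersection circles are nontrivial on both surfaces. By $(*)$, $T$ does not lie in $X_i$ for $i\ge1$. Nor does it lie in $X_0$, which is the exterior of a connected planar graph and hence a handlebody.

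So $T$ meets some $X_i$ with $i\ge1$ in incompressible annuli, and these are boundary-parallel by $(*)$. An outermost one is parallel to an annulus $A\subset\partial X_i$. By minimality $A\not\subset P_i$, so $A$ contains a meridian of $K$. Thus $T$ has a compressing disk in $S^3$ that meets $K$ once.

Since $T$ is incompressible in $E$, it bounds a knotted solid torus containing $K$. The disk just found is a meridian disk of this solid torus, so its core is a connected summand of $K$. As $K$ is prime, $K$ is itself a core, and $T$ is boundary-parallel.

Finally, $K$ is nontrivial. It is not a torus knot, by (F4) and the incompressibility of $P_1$. By Thurston's theorem [Tn], a nontrivial knot that is neither a torus knot nor a satellite is hyperbolic. ∎

## 7. Proof of Theorem D

Let $K$ be the unknot. Lee [L1] proved that $S$ is topologically minimal of index at most $b-1$. We show that $\Gamma$ is $(b-3)$-connected. This determines the index, and with Theorem A it gives the wedge of spheres.

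Let $D$ be a spanning disk for $K$ that is transverse to $S$ near $K$. Let $O\subset M$ be a small open ball whose closure misses $D$, and put $U=S^3-(D\cup\overline O)$.

Given $f:\partial\mathbb D^d\to\Gamma$ with $1\le d\le b-2$, take a family $e_x$ from Lemma 3.1. By Lemma 3.2, it suffices to show that after a small perturbation every $\Gamma(e_x,U)$ is contractible.

*Step 1: few tangencies.* Put $Z_x=e_x^{-1}(D)\subset S$. Near each puncture, $Z_x$ is one arc ending at that puncture.

At any other point $z\in Z_x$, let $m(z)$ be the order of vanishing of $u\circ e_x$, where $u$ is a local defining function for $D$. Tangencies are the points with $m(z)\ge2$.

Vanishing to order at least $m$ imposes $m(m+1)/2$ conditions on the jet, while $z$ has two degrees of freedom. For $m\ge2$ we have $m(m+1)/2-2\ge m-1$. So by the multijet transversality theorem, after a small perturbation of the family away from the punctures,
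$$\sum_z\big(m(z)-1\big)\le d\quad\text{for every }x\in\mathbb D^d. \tag{2}$$
The perturbed embeddings are still positions.

*Step 2: some nontrivial curve misses $Z_x$.* At a tangency of order $m$, choose coordinates in which the $m$-th vertical derivative of $u\circ e_x$ is nonzero. Choose a small rectangle about the tangency whose horizontal sides miss $Z_x$ and whose vertical sides are transverse to $Z_x$. By Rolle's theorem, its boundary meets $Z_x$ in at most $2m$ points.

Collapse each rectangle to a point. Then $Z_x$ becomes a finite graph, possibly together with circles. The $2b$ punctures have valence one, and the other vertices have valence at most $2m(z)$.

A connected graph satisfies $\sum(\text{valence}-2)\ge-2$. If all punctures lay in one component, (2) would therefore give $-2b+2d\ge-2$, contrary to $d\le b-2$. So some curve $c\subset S-Z_x$ has punctures on both sides.

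*Step 3: coning off.* Take finitely many vertices of $\Gamma(e_x,U)$, represented by curves that $e_x$ maps into $U$. Choose a ball neighbourhood $N$ of $D$ that misses $\overline O$, the images of these curves, and $e_x(c)$. Take $\partial N$ transverse to $S'=e_x(S)$.

Some circle of $S'\cap\partial N$ is nontrivial in $S'-K$. Otherwise all these circles bound unpunctured disks in $S'$. The complement of these disks is connected and contains the punctures, so it lies in $N$. Then $e_x(c)$ lies in an unpunctured disk, which is false.

Among the nontrivial circles, take one innermost on the sphere $\partial N$. It bounds a disk in $\partial N\subset M$ whose interior meets $S'$ only in trivial circles. Removing these by surgery shows that it is a $V$- or $W$-curve. It lies in $U$ and is disjoint from the chosen curves.

Thus every finite subcomplex of $\Gamma(e_x,U)$, including the empty one, lies in a cone inside $\Gamma(e_x,U)$. So $\Gamma(e_x,U)$ is contractible. ∎

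## References

[Ba] D. Bachman, *Topological index theory for surfaces in 3-manifolds*, Geom. Topol. 14 (2010), 585–609.

[BJ] D. Bachman and J. Johnson, *On the existence of high index topologically minimal surfaces*, Math. Res. Lett. 17 (2010), 389–394.

[BS] D. Bachman and S. Schleimer, *Distance and bridge position*, Pacific J. Math. 219 (2005), 221–235.

[Ch] S. Cho, *Homeomorphisms of the 3-sphere that preserve a Heegaard splitting of genus two*, Proc. Amer. Math. Soc. 136 (2008), 1113–1123.

[CR] M. Campisi and M. Rathbun, *Hyperbolic manifolds containing high topological index surfaces*, arXiv:1706.00462.

[CT] M. Campisi and L. Torres, *The disk complex and topologically minimal surfaces in the 3-sphere*, J. Knot Theory Ramifications 29 (2020).

[FLP] A. Fathi, F. Laudenbach and V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).

[Ha] K. Hartshorn, *Heegaard splittings of Haken manifolds have bounded distance*, Pacific J. Math. 204 (2002), 61–75.

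[He] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001), 631–657.

[Ig] D. Iguchi, *A proof of Powell's conjecture on the Goeritz group of $S^3$*, arXiv:2605.21905.

[L1] J. H. Lee, *Bridge spheres for the unknot are topologically minimal*, arXiv:1412.4477.

[L2] J. H. Lee, *Bridge surfaces with the topological minimality preserved by perturbation*, arXiv:1512.01908.

[Mi] E. Michael, *Continuous selections II*, Ann. of Math. 64 (1956), 562–580.

[MM] H. Masur and Y. Minsky, *Geometry of the complex of curves II*, Geom. Funct. Anal. 10 (2000), 902–974.

[PR] P. Pongtanapaisan and D. Rodman, *Critical bridge spheres for links with arbitrarily many bridges*, arXiv:1906.03483.

[Ro] D. Rodman, *An infinite family of links with critical bridge spheres*, arXiv:1602.05512.

[Sc] H. Schubert, *Über eine numerische Knoteninvariante*, Math. Z. 61 (1954), 245–288.

[Th] A. Thompson, *Thin position and bridge number for knots in the 3-sphere*, Topology 36 (1997), 505–507.

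[Tn] W. Thurston, *Three dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982), 357–381.

[Ts] C. M. Tsau, *Incompressible surfaces in the knot manifolds of torus knots*, Topology 33 (1994), 197–201.

[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.
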